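\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb F}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\bu}{\mathbf u}
\newcommand{\by}{\mathbf y}
\newcommand{\bz}{\mathbf z}
\newcommand{\bY}{\mathbf Y}
\newcommand{\bZ}{\mathbf Z}

\title[Tangent lattices and polynomial curves]{Tangent Lattices in Function Fields and Points on Polynomial Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $F\in\F_q[T]$ have degree $r$, and let $f$ be a polynomial of degree $d\ge2$ whose leading coefficient is invertible modulo $F$. We show that $y\equiv f(x)\pmod F$ has at most
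$$q^{o(m)}\bigl(q^{2m-r}+q^{m-r/d}+q^{m/d}\bigr)$$
solutions in any box of side $q^m\le q^r$, provided that the characteristic $p$ is at least $2d^{3/2}$, or that $d=2$ and $p$ is odd. This improves a theorem of Bagshaw and Kerr and is best possible for all $m$ and $r$. For squarefree $F$ and any $p>d$ we remove the middle term, at the cost of replacing the exponent $m/d$ by $m/d+dm/p$. We also show that a loss of this order can occur, even for irreducible $F$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation}
How many solutions can a congruence $y\equiv f(x)$ have when both variables lie in short intervals? Over the integers, the usual approach is to lift the congruence to an equation and apply the theorem of Bombieri and Pila~\cite{BP}, with Vinogradov's mean value theorem covering the cases in which no lift is available; see~\cite{CGOS,KM}. In finite fields the problem was studied by Cilleruelo and Shparlinski~\cite{CS}. Bagshaw and Kerr~\cite{BK} then carried the method of~\cite{KM} over to $\F_q[T]$, using Mahler's geometry of numbers~\cite{Mah}. For a polynomial of degree $d$, these arguments give the optimal bound only when the side of the box is at most about the $2/d^2$-th power of the modulus.

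In this paper we attach a lattice to each solution, namely the lattice of its tangent vectors. A large set of solutions forces these lattices to have many short vectors. The slopes of the short vectors then behave like derivatives of $y$ with respect to $x$, and can be analysed with the product formula. We draw on several earlier ideas.
\begin{enumerate}
\item Our auxiliary polynomial adapts the interpolation with hidden derivatives that Brakensiek, Chen, Putterman, Zhang and Zheng~\cite{BCPZZ} introduced for Reed--Solomon codes; see also~\cite{Jer}. Its zeros are counted by a variant of the method of multiplicities~\cite{DKSS}.
\item Bag, Baier, Chakraborty and Lynch~\cite{BBCL} bound a different count over $\F_q[T]$ through tangent spaces and B\'ezout's inequality, which loses an exponential factor. For fixed $q$ they use an auxiliary function built from Hasse derivatives.
\item The logarithmic vectors of Section~\ref{sec:cons} resemble Pasten's arithmetic derivatives~\cite{Pas}. The construction in Section~\ref{sec:local} is modelled on the Semple tower of jet differential theory (see~\cite{Dem}), and our use of Wronskians is an infinitesimal form of the determinant method~\cite{BP}.
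\item Theorem~\ref{thm:any} is an application of Coppersmith's method~\cite{Cop,CH}.
\end{enumerate}

\subsection{Overview}
\begin{enumerate}
\item Section~\ref{sec:results} states the results, and Section~\ref{sec:prelim} collects standard facts.
\item Section~\ref{sec:count} bounds the number of solutions of a system of equations in terms of its tangent vectors.
\item Section~\ref{sec:local} constructs the derivatives of a solution and estimates them at each place.
\item Section~\ref{sec:proofs} proves the theorems.
\end{enumerate}

\subsection{Notation}
We fix a power $q$ of a prime $p$ and an integer $d\ge2$. Put $R=\F_q[T]$ and $K=\F_q(T)$, and let $\Bbbk$ be an algebraic closure of $\F_q$. The degree of a vector of polynomials is the largest degree of an entry. Dimensions of finite spaces are taken over $\F_q$.

A place $v$ of $K$ is either $\infty$ or a prime, meaning a monic irreducible polynomial. We set $|g|_\infty=q^{\deg g}$, and $|g|_v=q^{-\deg v\cdot\ord_vg}$ for primes $v$. Thus $\prod_v|g|_v=1$ for $g\ne0$. We call $g$ \emph{$v$-integral} if $|g|_v\le1$.

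Throughout, $F\in R$ has degree $r$, we have $1\le m\le r$, and
$$f(x)=a_dx^d+\dots+a_0\in R[x],\qquad \gcd(a_d,F)=1.$$
Let $\cI_m=\{x\in R:\deg x<m\}$. For $s_1,s_2\in R$ we study
$$C=\bigl|\{(x,y)\in(s_1+\cI_m)\times(s_2+\cI_m): y\equiv f(x)\pmod F\}\bigr|,$$
which is denoted $C_{F,\Phi}(\cI_m(s_1,s_2))$ in~\cite{BK}. In the proofs we translate so that $s_1=s_2=0$. In the theorems, $o(m)$ refers to $m\to\infty$ and is uniform in $F,f,s_1,s_2$.

We argue along an arbitrary sequence of instances with $m\to\infty$, and \emph{bounded} means $O(1)$ along this sequence. An element of $\Bbbk(T)$ is \emph{admissible} if its numerator and denominator have degree $O(m)$. A polynomial or rational function over $\Bbbk(T)$ is admissible if it has boundedly many variables, bounded degree and admissible coefficients. Lists of admissible objects always have bounded length.

\section{Statements of results}\label{sec:results}

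\subsection{Arbitrary moduli}
For $p>d$, Bagshaw and Kerr~\cite[Theorem~2.1]{BK} proved
\begin{equation}\label{eq:BK}
C\le q^{m-2(r-m)/(d^2+d)+o(m)}+q^{m/d+o(m)}.
\end{equation}
Our main result is the optimal form of this estimate.

\begin{thm}\label{thm:main}
Suppose that
\begin{equation}\label{eq:char}
p(p-d+1)\ge2d(d-1)^2.
\end{equation}
Then
$$C\le q^{o(m)}\bigl(q^{2m-r}+q^{m-r/d}+q^{m/d}\bigr).$$
\end{thm}

Condition~\eqref{eq:char} holds for all odd $p$ if $d=2$, for $p\ge7$ if $d=3$, and whenever $p\ge2d^{3/2}$.

Each of the three terms is attained, up to a constant, for all $m$ and $r$. Averaging over $a_0$ gives $q^{2m-r}$. For $f=x^d$ and $s_1=s_2=0$, the polynomials $x$ with $\deg x<m/d$ give $q^{m/d}$. If also $F=T^r$, the multiples of $T^{\lceil r/d\rceil}$ give $q^{m-r/d}$.

For $d\ge3$ we therefore have $C\le q^{m/d+o(m)}$ when $m\le r/(d-1)$, and this range cannot be extended. The range given by~\eqref{eq:BK} is $m\le2r/(d^2+1)$. For $d=2$ the middle term is redundant, so the bound is optimal for each individual modulus and every odd $q$.

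\subsection{Squarefree moduli and small characteristic}
The next result needs only the hypothesis of~\eqref{eq:BK}.

\begin{thm}\label{thm:sqfree}
Suppose that $p>d$. Let $r^*$ be the larger of $r/d$ and the degree of the product of the distinct primes dividing $F$, and put
$$\theta=\min\left\{\frac d{2d-1},\ \frac1d+\frac{(d-1)^2}{d(p-1)}\right\}.$$
Then
$$C\le q^{o(m)}\bigl(q^{2m-r}+q^{m-r^*}+q^{\theta m}\bigr).$$
In particular, if $F$ is squarefree then $C\le q^{o(m)}\bigl(q^{2m-r}+q^{m/d+dm/p}\bigr)$.
\end{thm}

For comparison, let $F$ be irreducible. The theorem of Sawin and Shusterman~\cite{SS}, applied to sums of additive characters over the fibres of $f$, leads to a bound of the shape $C\ll q^{2m-r}+c_d^{\,r}q^{m/2}$, with $c_d>1$ depending on $d$. This is useful when $q$ is large. Theorem~\ref{thm:main} removes the factor $c_d^{\,r}$ for $d=2$. For $d\ge3$ and $p>2d+3$, Theorem~\ref{thm:sqfree} removes it and also has $\theta<1/2$.

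We also have a bound valid in every characteristic.

\begin{thm}\label{thm:any}
For every $p$,
$$C\le q^{o(m)}\bigl(q^{m/d}+q^{((d+2)m-r)/d}\bigr).$$
In particular $C\le q^{m/d+o(m)}$ for $m\le r/(d+1)$.
\end{thm}

Together these results supersede~\eqref{eq:BK} for all $p>d$. For $d=2$, use Theorem~\ref{thm:main}. For $d\ge3$, use Theorem~\ref{thm:any} if $(d+1)m\le(d-1)(r-m)$. Otherwise the first exponent in~\eqref{eq:BK} is at least $2m/3$, and Theorem~\ref{thm:sqfree} is stronger.

It is natural to guess that $C\le q^{o(m)}(q^{2m-r}+q^{m/d})$ whenever $F$ is irreducible and $p>d$. This is false.

\begin{thm}\label{thm:example}
Suppose that $q>3$, $p>d$ and $p\equiv-1\pmod d$. There are infinitely many irreducible $F$ such that, for $f=x^d$, $s_1=s_2=0$ and $m=\lfloor r/2\rfloor$,
$$C\gg q^{dm/(4p)}.$$
\end{thm}

This contradicts the guess when $p<d^2/4$, for instance for $d=9$ and $p=17$. For all pairs $(d,p)$ in the theorem, it shows that the exponent $1/d+d/p$ is correct to within a factor of $5$.

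\begin{rem}
Two questions remain open here. We do not know whether Theorem~\ref{thm:main} holds for the finitely many primes $p>d$ that violate~\eqref{eq:char}. Nor do we know whether the guess above is true for $d\ge3$ once $p$ is large in terms of $d$.
\end{rem}

\section{Miscellaneous preliminaries}\label{sec:prelim}

\subsection{Lattices}
The following combines Mahler's theorem~\cite{Mah} with the counting formula of Bagshaw and Kerr; see~\cite[Corollary~5.3 and Lemma~6.2]{BK}.

\begin{lem}\label{lem:lattice}
Let $\mathcal L$ be a lattice and $\mathcal B$ a convex body in $\F_q((1/T))^n$, with successive minima $q^{-\lambda_1},\dots,q^{-\lambda_n}$. Then $\sum\lambda_i=\log_q(\operatorname{vol}\mathcal B/\det\mathcal L)$, and for every integer $l$,
$$\dim(\mathcal L\cap T^l\mathcal B)=\sum_{i=1}^n\max\{0,\lambda_i+l+1\}.$$
\end{lem}

Conditions at the primes define a lattice, and a condition at $\infty$ defines a convex body. This gives the following reformulation.

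\begin{cor}\label{cor:adelic}
For each place $v$ let $M_v\in\mathrm{GL}_n(K)$, with $M_v$ and $M_v^{-1}$ both $v$-integral for almost all $v$. Put $\delta=-\sum_v\log_q|\det M_v|_v$, and let $\cU$ be the space of $\bu\in K^n$ such that $M_v\bu$ is $v$-integral for every $v$. If $\cU$ spans $K^n$, then $\dim\cU=\delta+n$. If $n=1$, then $\dim\cU=\max\{0,\delta+1\}$.
\end{cor}

\subsection{Divisors and points on varieties}

\begin{lem}\label{lem:divisor}
If $0\ne E\in R$ has degree $O(m)$, there are at most $q^{o(m)}$ polynomials of degree $O(m)$ whose prime factors all divide $E$.
\end{lem}

\begin{proof}
For any $\epsilon>0$ the number is at most $q^{O(\epsilon m)}\prod_{v\mid E}(1-q^{-\epsilon\deg v})^{-1}$, and $E$ has $o(m)$ distinct prime factors.
\end{proof}

The next fact is standard. It follows from B\'ezout's inequality on slicing by coordinate hyperplanes.

\begin{lem}\label{lem:grid}
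Let $N$ be bounded. A subset of $\Bbbk^N$ of dimension at most $n$, defined by boundedly many equations and inequations of bounded degree, has $O(q^{\ell n})$ points in $\F_{q^\ell}^N$.
\end{lem}

We also use Sedunova's theorem~\cite[Theorem~1]{Sed}, in the form given in~\cite[Lemma~4.3]{BK}.

\begin{lem}\label{lem:BP}
An irreducible $G\in R[X,Y]$ of fixed degree $e$ has at most $q^{m/e+o(m)}$ zeros in $\cI_m^2$, uniformly in its coefficients.
\end{lem}

\section{Counting solutions to equations over $\F_q[T]$}\label{sec:count}

Our basic counting tool holds in every characteristic.

\begin{prop}\label{prop:tangent}
Let $H_1,\dots,H_b\in R[Z_1,\dots,Z_N]$ be admissible, and let $0\le m_i=O(m)$. Let $S$ be a nonempty set of common zeros $\bz\in\prod_i\cI_{m_i}$, and put
$$\cU(\bz)=\Bigl\{\bu\in\prod_i\cI_{m_i}:\nabla H_j(\bz)\cdot\bu=0\text{ for all }j\Bigr\}.$$
Then $|S|\le q^{o(m)}\max_{\bz\in S}|\cU(\bz)|$.
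\end{prop}

\subsection{An auxiliary polynomial}
Take variables $Y_{i,j}$ with $1\le i\le n$ and $j\ge0$, and put $\bY_j=(Y_{1,j},\dots,Y_{n,j})$. Given a polynomial $Q$ in $T$ and these variables, and a vector $\by$ of power series in $T-t$, write $Q[\by]$ for the result of replacing $Y_{i,j}$ by the $j$-th Hasse derivative of $y_i$.

\begin{lem}\label{lem:aux}
Fix $0<\eta<1/10$. Let $G_1,G_2\in\Bbbk[T,\bY_0,\bY_1]$ be nonzero, coprime and admissible. Let $B$ be a sufficiently large fixed integer, and put
$$L=nB\log B,\qquad s=\lceil(1-\eta)B\log B\rceil.$$
There is a nonzero admissible $Q\in\Bbbk[T][Y_{i,j}]$ with $\deg_TQ\le Bm$ and the following properties.
\begin{enumerate}
\item[(a)] Each monomial $\prod Y_{i,j}^{e_{i,j}}$ of $Q$ has degree at most $(1+\eta)L$ and satisfies
\begin{equation}\label{eq:typical}
\sum_{\substack{1\le i\le n,\ 1\le j\le B\\ e_{i,j+1}<\sqrt\eta B/j}}\frac1j\le4\sqrt\eta\,n\log B.
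\end{equation}
\item[(b)] Over any extension of $\Bbbk$, if $G_1[\by]$ and $G_2[\by]$ vanish at $T=t$, then $Q[\by]$ vanishes there to order at least $s$.
\end{enumerate}
\end{lem}

\begin{proof}
Give $Y_{i,j+1}$ weight $j$ for $j\ge1$. Choose a monomial in these variables at random, with probability proportional to $\exp(-\text{weight}/B)$. Its exponents are independent, and $\Pr(e_{i,j+1}\ge k)=\exp(-kj/B)$. Hence its degree has mean $L+O(B)$ and variance $O(B^2)$, and
$$\Pr(e_{i,j+1}<\sqrt\eta B/j)\le\sqrt\eta+j/B.$$
Call the monomial \emph{typical} if it has degree at most $(1+\eta/2)L$ and satisfies~\eqref{eq:typical}. By the inequalities of Chebyshev and Markov, this has probability at least $1/2$.

Let $N(W)$ count all monomials of weight at most $W$, and let $N^*(W)$ count the typical ones among them. Then
$$\sum_{W\ge0}N(W+s)\exp(-W/B)\le2\exp(s/B)\sum_{W\ge0}N^*(W)\exp(-W/B).$$
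So some $W$, independent of $m$, satisfies
$$N(W+s)\le2\exp(s/B)N^*(W)\ll B^{1-\eta}N^*(W).$$

Let $\mathcal R(a,b)$ be the space of polynomials of degree at most $a$ in $T$ and at most $b$ in $(\bY_0,\bY_1)$. Its dimension over $\Bbbk$ is $D(a,b)=(a+1)\binom{b+2n}{2n}$. Let $a'$ and $b'$ be the larger of the respective degrees of $G_1$ and $G_2$. Since $G_1,G_2$ are coprime, the ideal $(G_1,G_2)$ meets $\mathcal R(Bm,B)$ in codimension at most
$$D(Bm,B)-2D(Bm-a',B-b')+D(Bm-2a',B-2b')\ll B^{-2}D(Bm,B).$$
The implied constants here and above do not depend on $B$.

We seek $Q$ as a combination of typical monomials of weight at most $W$, with coefficients in $\mathcal R(Bm,B)$. Then (a) holds. The $l$-th Hasse derivative of $Q[\by]$ equals $Q^{[l]}[\by]$, where $Q^{[l]}$ is the coefficient of $h^l$ after the substitution
$$T\mapsto T+h,\qquad Y_{i,j}\mapsto\sum_{k\ge0}\binom{j+k}{k}Y_{i,j+k}h^k.$$
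The polynomial $Q^{[l]}$ has weight at most $W+l$, and its coefficients still lie in $\mathcal R(Bm,B)$. For (b) it suffices that these coefficients belong to $(G_1,G_2)$ for all $l<s$. The ratio of the number of linear conditions to the number of unknowns is
$$\ll sB^{-2}N(W+s)/N^*(W)\ll B^{-\eta}\log B,$$
which is less than $1$ for large $B$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:tangent}}
Increase $m$ so that $m\ge m_i$ for all $i$, and adjoin the variables $T^{m-m_i}Z_i$ with their defining equations. In this way we may assume that every $m_i$ equals $m$. Fix $0<\epsilon<1/2$ and put $M=m+\lceil\epsilon m\rceil$.

\medskip\noindent\emph{Step I: removing short tangent vectors.}
Let $q^u=\max|\cU(\bz)|$ and $\ell=u+(N+1)(M-m)$. Each $\bz\in S$ has at most $q^{u+N(M-m)}$ tangent vectors of degree less than $M$. Choose a prime $\varpi$ of degree $\ell$ and a vector $\mathbf a\in\cI_\ell^N$ at random. A given nonzero $\bu$ of degree less than $M$ satisfies $\varpi\mid\mathbf a\cdot\bu$ with probability $O(Mq^{-\ell})$. So for some choice, at least half of the points of $S$ have no such tangent vector.

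Divide these points into $q^\ell$ classes according to the residue $c$ of $\mathbf a\cdot\bz$ modulo $\varpi$. In each class, adjoin a variable $Z_0$ and the equation $\mathbf a\cdot\bZ=c+\varpi Z_0$. As $\epsilon$ is arbitrary, it now suffices to prove that $|S|\le q^{o(m)}$ under the assumption
\begin{equation}\label{eq:rigid}
\text{no $\bz\in S$ has a nonzero tangent vector of degree less than $M$.}
\end{equation}

After splitting $S$ into boundedly many parts and discarding redundant equations, we may suppose that $H$ is a column of $N-n$ polynomials and that $\nabla H(\bz)$ has full rank over $K$ for every $\bz\in S$. If $n=0$, then $|S|=O(1)$ by B\'ezout's inequality. So let $n\ge1$.

\medskip\noindent\emph{Step II: a projection.}
Let $\Lambda_\bz\subseteq\Bbbk[T]^N$ be the kernel of $\nabla H(\bz)$. It is a direct summand of rank $n$, and by~\eqref{eq:rigid} it has no nonzero vector of degree less than $M$. Let $\Gamma_\bz$ be a matrix whose columns form a basis of $\Lambda_\bz$.

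Take generic $n\times N$ matrices $\Pi_0,\Pi_1$ over $\Bbbk$, and put $\Pi=\Pi_0+T\Pi_1$. Then for every $\bz$ in the finite set $S$:
\begin{itemize}
\item $\Pi$ does not lower the degree of any vector of $\Lambda_\bz$;
\item $J_\bz=\det(\Pi\Gamma_\bz)$ is nonzero and squarefree;
\item $\nabla H(\bz)$ has full rank at every root of $J_\bz$.
\end{itemize}
For the first claim, the leading coefficients of vectors of $\Lambda_\bz$ span an $n$-dimensional space, on which $\Pi_1$ is injective. For the others, note that at each $t\in\Bbbk$ the value and first derivative of $\Pi\Gamma_\bz$ run through all pairs of matrices as $\Pi$ varies. So $J_\bz(t)=0$ has codimension one, and $J_\bz(t)=J_\bz'(t)=0$ has codimension two.

Put $\cJ(T,\bZ)=\det\binom{\nabla H}{\Pi}$. Completing $\Gamma_\bz$ to a unimodular matrix shows that $\cJ(T,\bz)$ has a simple zero at each root $t$ of $J_\bz$. Thus $\binom{\nabla H}{\Pi}$ has a one-dimensional kernel at $(t,\bz(t))$. Choose a linear form $\lambda$ over $\Bbbk$ that is nonzero on all of these finitely many lines.

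\medskip\noindent\emph{Step III: two equations for the ramification.}
Introduce $N$ further variables $\bZ'$, and put
$$H'=\frac{\partial H}{\partial T}+\nabla H\cdot\bZ',\qquad \bY_0=\Pi\bZ,\qquad \bY_1=\Pi_1\bZ+\Pi\bZ',\qquad w=\lambda(\bZ').$$
The entries of $H,H',\bY_0,\bY_1,w$ are $2N+1$ polynomials in $2N$ variables over $\Bbbk[T]$. By counting dimensions and using Cramer's rule, they satisfy a nonzero admissible polynomial relation. Among the monomials in $(H,H')$ that occur in this relation, take one of least degree, and let $\Psi(T,\bY_0,\bY_1,w)$ be its coefficient.

Let $\cV$ be the set of $(T,\bZ,\bZ')$ where $H=H'=0$ and $\nabla H$ has full rank. It is smooth, and near each of its points $H,H'$ form part of a system of local coordinates. Hence $\Psi$ vanishes on $\cV$.

Let $\cV_0$ be any component of $\cV$ on which $\cJ$ is not identically zero. The Jacobian of $(T,H,H',\bY_0,\bY_1)$ is $\pm\cJ^2$, so $T,\bY_0,\bY_1$ are algebraically independent on $\cV_0$. We may therefore divide $\Psi$ by its content as a polynomial in $w$, and it still vanishes on every such $\cV_0$. Its coefficients now have no common factor. So there are nonzero coprime $\Bbbk$-linear combinations $G_1,G_2$ of them. These have the following property, over any extension of $\Bbbk$:
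\begin{equation}\label{eq:ram}
\begin{gathered}
\text{$G_1=G_2=0$ at every point of $\cV_0$ at which}\\
\text{the kernel of $\tbinom{\nabla H}{\Pi}$ contains a vector $\kappa$ with $\lambda(\kappa)\ne0$.}
\end{gathered}
\end{equation}
Indeed, moving $\bZ'$ in the direction $\kappa$ keeps the point in $\cV_0$, fixes $(T,\bY_0,\bY_1)$ and changes $w$. Thus all coefficients of $\Psi$ vanish at the point.

Fix a small $\eta>0$, and let $Q,B,L,s$ be given by Lemma~\ref{lem:aux}. Choose a bounded $k\ge B+1$ such that $Q$ involves only variables $Y_{i,j}$ with $j\le k$.

\medskip\noindent\emph{Step IV: $Q$ vanishes to high order.}
Fix $\bz\in S$ and put $\by=\Pi\bz$, so that $\deg\by\le m$. Expand $Q$ about the point given by the Hasse derivatives of $\by$. Let $Q_a$ be the nonzero homogeneous part of least degree $a$. We claim that
\begin{equation}\label{eq:mult}
a\ge(1-5\eta/\epsilon)L.
\end{equation}

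Since $J_\bz$ is squarefree, $\Pi\Lambda_\bz$ is the submodule of $\Bbbk[T]^n$ defined by one linear condition on $\bu(t)$ for each root $t$ of $J_\bz$. It has no nonzero vector of degree less than $M$. So we can select a set $\Sigma$ of $nM$ roots whose conditions form a basis for the dual of the space of vectors of degree less than $M$.

It follows that there are vectors $\mathbf b_1,\dots,\mathbf b_n$ which satisfy the conditions in $\Sigma$ and form a matrix $T^MI+(\text{terms of lower degree})$. Consider $\bu=\sum c_i\mathbf b_i$ with $\deg c_i\le k$. At a point where this matrix is invertible, the Hasse derivatives of $\bu$ up to order $k$ take arbitrary values. Hence we can choose such a $\bu$ with $Q_a[\bu]\ne0$.

Let $t\in\Sigma$. Then $\bu=\Pi\mathbf v$ for some $\mathbf v\in\Bbbk[[T-t]]^N$ with $\nabla H(\bz)\mathbf v=0$. By Hensel's lemma there is $\tilde\bz\in\Bbbk[[T-t,V]]^N$ with
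$$H(\tilde\bz)=0,\qquad \tilde\bz\equiv\bz+V\mathbf v\pmod{V^2}.$$
The simple zero $t$ of $\cJ(T,\bz)$ lifts to a zero $\tilde t\in t+V\Bbbk[[V]]$ of $\cJ(T,\tilde\bz)$. The kernel vector at $t$ lifts to a kernel vector at $\tilde t$, on which $\lambda$ is still nonzero. The point $(T,\tilde\bz,\partial\tilde\bz/\partial T)$ at $T=\tilde t$ lies on the component of $\cV$ determined by $\bz$, so~\eqref{eq:ram} applies to it. By Lemma~\ref{lem:aux}(b), $(T-\tilde t)^s$ divides
$$Q[\Pi\tilde\bz]=V^aQ_a[\bu]+O(V^{a+1}).$$
Dividing by $V^a$ and setting $V=0$ gives $(T-t)^s\mid Q_a[\bu]$. This holds for all $t\in\Sigma$, so
$$snM\le\deg Q_a[\bu]\le Bm+\bigl((1+\eta)L-a\bigr)m+a(M+k).$$
Since $sn\ge(1-\eta)L$, $B\le\eta L$ and $(1+\epsilon)m\le M\le2m$, this proves~\eqref{eq:mult} for large $m$.

\medskip\noindent\emph{Step V: counting the points.}
List the $Y_{i,j}$ with $j\le k$ as $Y_{(1)},Y_{(2)},\dots$, in order of increasing $j$. Let $\prod Y_{(l)}^{e_l}$ be the lexicographically largest monomial of $Q$, with later variables more significant. Let $Q^{(l)}$ be the coefficient of $\prod_{l'>l}Y_{(l')}^{e_{l'}}$ in $Q$. As a polynomial in $Y_{(l)}$, it has degree $e_l$ and leading coefficient $Q^{(l-1)}$.

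Given $\bz$, let $\xi_l\in\Bbbk[T]$ be the Hasse derivative of $\by$ corresponding to $Y_{(l)}$. We define integers $\alpha_l\le e_l$ inductively. Let $g_l$ be the Hasse derivative of $Q^{(l)}$ of order $(\alpha_1,\dots,\alpha_{l-1})$ in the first $l-1$ variables. By the preceding step of the induction, its leading coefficient in $Y_{(l)}$ is nonzero at $\xi$. Let $\alpha_l$ be the order of vanishing of $g_l(\xi_1,\dots,\xi_{l-1},Y_{(l)})$ at $\xi_l$.

At the end, the derivative of $Q$ of order $\alpha$ is nonzero at $\xi$, so $\sum\alpha_l\ge a$. There are boundedly many possibilities for $\alpha$, and we fix one.

Call $Y_{(l)}$ \emph{free} if $\alpha_l=0$. By~\eqref{eq:mult}, the exponents $e_l$ of the free variables have sum at most $6\eta L/\epsilon$. Together with~\eqref{eq:typical}, this gives
$$\sum_{\substack{1\le j\le B\\ Y_{i,j+1}\text{ free}}}\frac1j\le\eta'\log B,\qquad \eta'=\frac{10n\sqrt\eta}\epsilon.$$
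By partial summation, if $B$ is large there is $P$ with $1\le P\le B+2$ such that at most $2\eta'P$ of the variables $Y_{i,j}$ with $j<P$ are free.

Let $\ell'=\lceil m/P\rceil$. For each $\bz$, the polynomial $\cJ(T,\bz)$ and the leading coefficients of the $g_l$ at $\xi$ have $O(m)$ roots in total. So some $\omega\in\Bbbk$ of degree $\ell'$ over $\F_q$ avoids these roots for at least half of the points $\bz$. These points have distinct reductions modulo $(T-\omega)^P$, with coordinates in $\F_{q^{\ell'}}$.

The reductions lie in the subset of $(\Bbbk[T]/(T-\omega)^P)^N$ defined by the following conditions: $H=0$; $\cJ\ne0$ at $\omega$; and for each non-free variable $Y_{(l)}=Y_{i,j}$ with $j<P$, the polynomial $g_l$ vanishes at $\omega$ while its leading coefficient does not. On this subset $\Pi$ is finite-to-one, by Hensel's lemma. Each non-free coordinate of the image has finitely many possible values once the earlier coordinates are given. So the subset has dimension at most $2\eta'P$, and Lemma~\ref{lem:grid} gives $|S|\ll q^{2\eta'm}$. Since $\eta$ is arbitrary, the proposition follows.\qed

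\subsection{Two consequences}\label{sec:cons}
Let $0\ne E\in R$ and $\mathbf g\in K^n$. For each prime $v$, write the vector $(\ord_vg_i)_{g_i\ne0}$ as $e_v(\alpha_{i,v})_i$, where $e_v\ge1$ and the integer vector $(\alpha_{i,v})_i$ is primitive. If all the orders vanish, take $e_v=1$ and $\alpha_{i,v}=0$. We call $\dot{\mathbf g}\in K^n$ \emph{$E$-logarithmic} at $\mathbf g$ if:
\begin{itemize}
\item[(L1)] $\dot g_i=0$ whenever $g_i=0$;
\item[(L2)] $|\dot g_i|_v\le|g_i|_v$ for $v=\infty$ and for $v\mid E$;
\item[(L3)] for every other $v$ there is $\theta_v\in K$ with $\ord_v\theta_v\ge-e_v$ such that $\dot g_i/g_i-\alpha_{i,v}\theta_v$ is $v$-integral whenever $g_i\ne0$.
\end{itemize}
These conditions imply, at every place $v$, that
\begin{equation}\label{eq:integral}
|g_i|_v\le1\ \Longrightarrow\ |\dot g_i|_v\le1.
\end{equation}

\begin{cor}\label{cor:log}
Let $E$ be admissible, and let $S\subseteq K^n$ be a set of admissible solutions of an admissible system of equations over $K$. Suppose that at each point of $S$ the linearised system has at most $q^u$ solutions that are $E$-logarithmic. Then $|S|\le q^{u+o(m)}$.
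\end{cor}

\begin{proof}
Fix a large integer $D$. The primes with $|\ord_vg_i|>D$ for some $i$ have total degree $O(m/D)$. By Lemma~\ref{lem:divisor}, at a cost of $q^{O(m/D)+o(m)}$ we may fix these primes and the orders of all $g_i$ at them and at the primes dividing $E$. We also fix the leading coefficients of the $g_i$, and which $g_i$ vanish.

For each primitive vector $\alpha$, let $A_\alpha$ be the product of $v^{e_v}$ over the remaining primes with $(\alpha_{i,v})_i=\alpha$. Boundedly many $\alpha$ occur, and we fix the degrees of the $A_\alpha$. Then $g_i=c_i\prod_\alpha A_\alpha^{\alpha_i}$ with fixed $c_i\in K$.

Clear denominators, and apply Proposition~\ref{prop:tangent} to the variables $A_\alpha-T^{\deg A_\alpha}$. A tangent vector $(\dot A_\alpha)$ has $\deg\dot A_\alpha<\deg A_\alpha$. It yields the $E$-logarithmic solution
$$\dot g_i=g_i\sum_\alpha\alpha_i\dot A_\alpha/A_\alpha$$
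of the linearised system. The $A_\alpha$ are pairwise coprime and each $\alpha$ is nonzero modulo $p$. So this map is injective, by uniqueness of partial fractions. Finally let $D\to\infty$.
\end{proof}

\begin{cor}\label{cor:frob}
Let $F_1,a\in R$ be admissible and $r_1=\deg F_1$. Let $b_0,b_1,b_2=O(m)$ satisfy $b_0+b_1<r_1$, and put $h=b_0+b_1+pb_2-r_1$. The number of triples of pairwise coprime polynomials $B,A_0,\zeta$ of degrees $b_0,b_1,b_2$, all coprime to $F_1$, with
$$B\equiv aA_0\zeta^p\pmod{F_1}$$
is at most $q^{\max\{0,h\}/p+o(m)}$.
\end{cor}

\begin{proof}
Fix the leading coefficients, and put $U=T^p$ and $Z=\zeta^p\in\F_q[U]$. Write the congruence as an equation $B-aA_0Z=F_1Y$, and expand it in the basis $1,T,\dots,T^{p-1}$ over $\F_q[U]$. We apply Proposition~\ref{prop:tangent} over $\F_q[U]$.

A tangent vector is determined by $\dot B,\dot A_0\in R$ and $\dot Z\in\F_q[U]$, whose degrees are less than those of $B,A_0,Z$. By coprimality, it is also determined by $\alpha=\dot BA_0-B\dot A_0$ and $\beta=\dot Z$. These satisfy
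$$\alpha Z\equiv\beta A_0B\pmod{F_1}.$$
Let $\cU_l$ be the space of solutions $(\alpha,\beta)\in R\times\F_q[U]$ of this congruence with $\deg\alpha<b_0+b_1+pl$ and $\deg\beta<p(b_2+l)$. It suffices to show that $\dim\cU_0\le\max\{0,h\}/p+1$.

Suppose first that $\cU_0$ has rank at least two over $\F_q(U)$. Take $l=\lfloor(r_1-b_0-b_1)/p\rfloor$. In $\cU_l$ the entry $\beta$ determines $\alpha$, so Lemma~\ref{lem:lattice} gives
$$\dim\cU_0+2l\le\dim\cU_l\le b_2+l.$$
This is the required bound.

Otherwise, consider the map $(\alpha,\beta)\mapsto\alpha Z-\beta A_0B$. It is injective on $\cU_0$, because $Z$ is coprime to $A_0B$ and $\deg\beta<\deg Z$. Its nonzero values have degrees in $[r_1,r_1+h)$. Their ratios lie in $\F_q(U)$, so these degrees are all congruent modulo $p$. The bound follows again.
\end{proof}

\section{Local-to-global techniques}\label{sec:local}

In this section $p>d$ and $r\le(d+1)m$. We reduce the coefficients of $f$ modulo $F$, so that $f$ is admissible. Let $S\subseteq\cI_m^2$ be the set of solutions, and let $\tau\ge\max\{0,2m-r\}+2$.

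\subsection{Differentiating along the solutions}
On $K(X,W_0,W_1,\dots)$ consider the $K$-linear derivation $\partial$ with $\partial X=1$ and $\partial W_j=W_{j+1}$. Put
$$g_*=(W_0-f(X))/F.$$
Let $\cG$ be a list of admissible rational functions of $X,W_0,\dots,W_{p-1}$. We require that it contain these variables and $\partial^jg_*$ for $0\le j<p$. We also require that it contain the entries of all pairs obtained from
\begin{equation}\label{eq:pairs}
(X,g_*)\qquad\text{and}\qquad(T^{-m}X,T^{-m}W_0)
\end{equation}
by at most $p-1$ operations $(a,b)\mapsto(a,\partial b/\partial a)$, with interchange of the entries allowed.

We will attach elements $w_0=y,w_1,\dots,w_p$ of $K$ to a solution $(x,y)$. Functions are then evaluated at $(x,w_0,w_1,\dots)$, and members of $\cG$ not defined there are ignored. Let $\cT_E(x,y)$ be the space of $\xi\in K$ such that $(\xi\,\partial g)_{g\in\cG}$ is $E$-logarithmic at $(g)_{g\in\cG}$.

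\begin{lem}\label{lem:tower}
After discarding at most $q^{\tau+o(m)}$ solutions, we can attach admissible $w_1,\dots,w_p$ to each remaining solution so that the following holds. For every admissible $E\ne0$ and every nonempty set $S'$ of remaining solutions,
$$|S'|\le q^{o(m)}\max_{(x,y)\in S'}|\cT_E(x,y)|.$$
\end{lem}

\begin{proof}
Suppose that $w_0,\dots,w_j$ have been defined, where $j<p$. For each solution and each place $v$ we will have a pair $(a_v,b_v)$ of members of $\cG$, depending only on $X,W_0,\dots,W_j$, whose values are $v$-integral. For $j=0$, take the first pair in~\eqref{eq:pairs} at primes and the second at $\infty$.

Evaluate the differentials of $a_v,b_v$ on the vector $(\dot x,w_1\dot x,\dots,w_j\dot x,\dot w_j)$. This gives two linear forms in $(\dot x,\dot w_j)$, with determinant
$$J_v=\partial a_v\cdot(b_v)_{W_j}-\partial b_v\cdot(a_v)_{W_j},$$
where a subscript $W_j$ denotes a partial derivative. Let $\cU_j\subseteq K^2$ be the space on which these forms are $v$-integral for all $v$. We show inductively that $J_v\ne0$ and
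$$\delta_j:=-\sum_v\log_q|J_v|_v\le2m-r.$$
For $j=0$ we have $J_v=1/F$ at primes and $J_\infty=T^{-2m}$, so $\delta_0=2m-r$.

We use Corollary~\ref{cor:log} with the following system. Its variables are the values of the members of $\cG$ depending only on $X,W_0,\dots,W_j$, and its equations express these values in terms of $x,w_0,\dots,w_j$. We first split the solutions into boundedly many classes, according to which members are defined. By induction, a logarithmic tangent vector satisfies $\dot w_i=w_{i+1}\dot x$ for $i<j$. It is therefore determined by $(\dot x,\dot w_j)$, which lies in $\cU_j$ by~\eqref{eq:integral}. So at most $q^{\tau+o(m)}$ solutions have $\dim\cU_j\le\tau$. We discard them.

For the others, $\dim\cU_j>\delta_j+2$, so $\cU_j$ spans a line by Corollary~\ref{cor:adelic}. We check below that this is not the line $\dot x=0$. Let $w_{j+1}$ be its slope. It is admissible, since the forms defining $\cU_j$ come from a bounded list and have admissible coefficients. Every logarithmic tangent vector now satisfies $\dot w_j=w_{j+1}\dot x$.

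Order each pair so that $|\partial a_v|_v\ge|\partial b_v|_v$. Then $\partial a_v\ne0$, since $J_v\ne0$. By Corollary~\ref{cor:adelic},
$$t_j:=-\sum_v\log_q|\partial a_v|_v=\dim\cU_j-1\ge0.$$
If $j<p-1$, take $(a_v,\partial b_v/\partial a_v)$ as the next pair. Its values are $v$-integral, and
\begin{equation}\label{eq:vertical}
(\partial b_v/\partial a_v)_{W_{j+1}}=J_v/(\partial a_v)^2.
\end{equation}
The next determinant is thus $J_v/\partial a_v$, and $\delta_{j+1}=\delta_j-t_j\le2m-r$.

It remains to exclude the line $\dot x=0$. For $j=0$, a vector $(0,\dot w_0)\in\cU_0$ has $F\mid\dot w_0$ and $\deg\dot w_0\le m\le r$. Such vectors form a space of dimension at most $1$. For $j\ge1$, by~\eqref{eq:vertical} they form a space of dimension $\max\{0,\delta_{j-1}-2t_{j-1}+1\}$. In both cases the dimension is at most $\tau$, as required.

After the step $j=p-1$, every logarithmic tangent vector has $\dot g=\dot x\,\partial g$ for all $g\in\cG$. One more application of Corollary~\ref{cor:log} proves the lemma.
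\end{proof}

\subsection{Local estimates}
By Lemma~\ref{lem:tower}, we may also discard the solutions with $|\cT_F|\le q^{\tau+1}$, of which there are at most $q^{\tau+o(m)}$. Call the remaining solutions \emph{flexible}. For a flexible solution, put
$$\rho_v=\max_{\xi\in\cT_F}|\xi|_v,\qquad t=\sum_v\log_q\rho_v.$$
Since $X\in\cG$, we have $\rho_\infty\le q^m$, and $\rho_v=|v|_v^{k_v}$ with $k_v\ge0$ at primes. Corollary~\ref{cor:adelic} gives $t>\tau$.

Conditions (L1)--(L3) give the following, for every $g\in\cG$ defined at the solution.
\begin{itemize}
\item[(P1)] If $g=0$, then $\partial g=0$.
\item[(P2)] If $v=\infty$ or $v\mid F$, then $\rho_v|\partial g|_v\le|g|_v$.
\item[(P3)] At every place, $|g|_v\le1$ implies $\rho_v|\partial g|_v\le1$.
\item[(P4)] At a prime $v\nmid F$, we have $\rho_v|v|_v^{e_v}|\partial g|_v\le|g|_v$, and $e_v\mid\ord_vg$ if $g\ne0$. If some $g_0\in\cG$ has $g_0\ne0$, $\partial g_0=0$ and $pe_v\nmid\ord_vg_0$, then the inequality in (P2) holds at $v$ as well.
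\end{itemize}
For the last assertion, apply (L3) to $g_0$ to see that $\theta_v$ is $v$-integral.

Repeated use of (P2) gives, for $0\le j\le p$,
\begin{equation}\label{eq:fixed}
\rho_\infty^j|w_j|_\infty\le q^m,\qquad \rho_v^j|w_j-f^{(j)}(x)|_v\le|F|_v\quad(v\mid F).
\end{equation}

\begin{lem}\label{lem:vanish}
For a flexible solution the following hold.
\begin{enumerate}
\item[(a)] If $w_d\ne0$, then $(2d-1)t\le dm$.
\item[(b)] If $t>\max\{m/d,\ m-r/d\}$, then $w_d\ne0$ and $w_{d+1}=0$.
\end{enumerate}
\end{lem}

\begin{proof}
We first show that $\rho_v^{2j-1}|w_j|_v\le1$ for every prime $v$ and $1\le j\le d+1$. For $v\mid F$ this follows from~\eqref{eq:fixed}. Let $v\nmid F$. If $k_v\ge e_v$, then (P3) gives $\rho_v|w_1|_v\le1$ and (P4) gives $\rho_v^2|w_{j+1}|_v\le|w_j|_v$, which suffices. If $k_v<e_v$, then (P3) shows that $\ord_vw_j\ge0$ implies $\ord_vw_{j+1}\ge-k_v>-e_v$. For $j<d$ this order is a multiple of $e_v$ unless $w_{j+1}=0$. Hence $w_1,\dots,w_d$ are $v$-integral and $\rho_v|w_{d+1}|_v\le1$, which also suffices.

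If $w_j\ne0$, the product formula now gives
$$0\le m-(2j-1)t+(j-1)\log_q\rho_\infty\le jm-(2j-1)t.$$
Taking $j=d$ proves (a). For $j=d+1$, the second part of~\eqref{eq:fixed} supplies an extra factor $|F|_v$ at each $v\mid F$. So $w_{d+1}\ne0$ would imply $(2d+1)t\le(d+1)m-r$. This is impossible in (b), where $dt>dm-r$ and $(d+1)t>m$.

Finally, $f^{(d)}=d!\,a_d$ is coprime to $F$. If $w_d=0$, then~\eqref{eq:fixed} gives $\rho_v^d\le|F|_v$ for all $v\mid F$, and so $t\le m-r/d$.
\end{proof}

\section{Points on curves}\label{sec:proofs}

The proof of Theorem~\ref{thm:any} below does not use Sections~\ref{sec:count} and~\ref{sec:local}. That theorem allows us to assume $r\le(d+1)m$ when proving Theorems~\ref{thm:main} and~\ref{thm:sqfree}.

\subsection{Proof of Theorem~\ref{thm:main}}
Condition~\eqref{eq:char} implies $p>d$ and $p\ge2d-2$. Put
$$\mu=\max\{2m-r,\ m-r/d,\ m/d\},\qquad\tau=\mu+2.$$
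It suffices to count the flexible solutions. For each of them, Lemma~\ref{lem:vanish} shows that $c=w_d$ is nonzero and $\partial W_d=0$. By (P1), $w_0,\dots,w_d$ are all nonzero. We will bound the number of values of $c$, and then the number of solutions with a given $c$.

\medskip\noindent\emph{Step I: the size of $c$.}
Call a prime $v\nmid F$ \emph{exceptional} if $\ord_vc$ is negative and divisible by $pe_v$. For such $v$, let $n_v\ge0$ be the least integer for which
\begin{equation}\label{eq:nv}
\rho_v|v|_v^{n_v}|w_{j+1}|_v\le|w_j|_v\qquad(0\le j<d).
\end{equation}
By (P4), $n_v\le e_v$. At all other primes put $n_v=0$. Define
$$\bar\rho_v=\rho_v|v|_v^{n_v},\qquad \nu=\sum_vn_v\deg v,\qquad \sigma=t-\nu.$$
We claim that at every prime
\begin{equation}\label{eq:cv}
\bar\rho_v^{\,d}|c|_v\le|v|_v^{n_v}.
\end{equation}
At an exceptional prime, \eqref{eq:nv} and (P3) give $\bar\rho_v^{\,d-1}|c|_v\le|w_1|_v\le\rho_v^{-1}$, which is~\eqref{eq:cv}. At any other prime, either $c$ is $v$-integral and the claim is trivial, or the inequality in (P2) holds and gives $\rho_v^d|c|_v\le|y|_v\le1$.

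Write $c=B/A$ in lowest terms with $A$ monic. Put $a=d!\,a_d$ and
$$F_1=\prod_{v\mid F}v^{\max\{0,\ord_vF-dk_v\}},\qquad r_1=\deg F_1.$$
By~\eqref{eq:fixed}, $\ord_v(c-a)\ge\ord_vF-dk_v$ for $v\mid F$. Hence $B\equiv aA\pmod{F_1}$, and both $A$ and $B$ are coprime to $F_1$. The same inequality shows that $\ord_v(AF/F_1)\le dk_v$ for $v\mid F$. At the other primes, \eqref{eq:cv} gives $\ord_vA\le d(k_v+n_v)-n_v$. Summing over all primes, we obtain
\begin{equation}\label{eq:A}
\deg A+r-r_1\le d(\log_q\rho_\infty-\sigma)-\nu\le d(m-\sigma)-\nu.
\end{equation}
The first inequality here, together with $\rho_\infty^d|c|_\infty\le q^m$, gives
\begin{equation}\label{eq:B}
0\le\deg B\le m-d\sigma-\nu.
\end{equation}
In particular $\Delta:=\mu-\sigma$ is nonnegative. Also $\nu=t-\sigma>\Delta$. Since $dm-r\le d\mu$ and $m\le d\mu$, adding~\eqref{eq:A} and~\eqref{eq:B} gives
\begin{equation}\label{eq:h}
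h:=\deg A+\deg B-r_1\le2d\Delta-2\nu\le2(d-1)\Delta.
\end{equation}

\medskip\noindent\emph{Step II: the number of values of $c$.}
Write $A=A_0\zeta^p$, where $\zeta^p$ is the part of $A$ supported on the exceptional primes. At such a prime $\ord_v\zeta\ge e_v\ge n_v$, so $\deg\zeta\ge\nu$. By~\eqref{eq:h},
$$\deg A_0+\deg B-r_1=h-p\deg\zeta\le p\Delta-p\nu<0.$$

Next, \eqref{eq:A} gives $(p+1)\nu\le d(m-\sigma)=d(m-\mu)+d\Delta$. As $\nu>\Delta$ and $m\le d\mu$, it follows that
$$(p-d+1)\Delta\le d(d-1)\mu.$$
Combining this with~\eqref{eq:h} and~\eqref{eq:char} yields $h/p\le\min\{\Delta,\mu\}$.

At a cost of $q^{o(m)}$, we fix $F_1$, the integer $\sigma$, and the degrees of $B,A_0,\zeta$. Corollary~\ref{cor:frob} then shows that $c$ takes at most $q^{\min\{\Delta,\mu\}+o(m)}$ values.

\medskip\noindent\emph{Step III: the solutions with given $c$.}
Apply Lemma~\ref{lem:tower} to these solutions, with $E=FA$. Let $\xi\in\cT_{FA}$. Since $\cT_{FA}\subseteq\cT_F$, we have $|\xi|_v\le\rho_v$ at every place.

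If $n_v>0$, the minimality in~\eqref{eq:nv} provides $j$ with $|w_j/w_{j+1}|_v=\bar\rho_v$. As $v\mid A$, condition (L2) then gives $|\xi|_v\le\bar\rho_v$. By Corollary~\ref{cor:adelic}, $\dim\cT_{FA}\le\max\{0,\sigma+1\}$. So each value of $c$ arises from at most $q^{\max\{0,\sigma\}+o(m)}$ solutions. The theorem follows, because
$$\max\{0,\sigma\}+\min\{\mu-\sigma,\mu\}=\mu.\eqno\square$$

\subsection{Proof of Theorem~\ref{thm:sqfree}}
Take $\tau=\max\{2m-r,\ m-r^*,\ \theta m\}+2$. We show that, for a suitable list $\cG$, there is no flexible solution.

For $0\le l<p$ write $l=i+dj$ with $0\le i<d$, and put $g_l=X^iW_0^j$. Let $\mathcal W$ denote the Wronskian with respect to $\partial$. For arbitrary functions $h_0,\dots,h_k$ we have
\begin{equation}\label{eq:wr}
\mathcal W(h_0,\dots,h_k)=h_0^{k+1}\,\mathcal W\bigl(\partial(h_1/h_0),\dots,\partial(h_k/h_0)\bigr).
\end{equation}
We include in $\cG$ every quotient that arises on iterating~\eqref{eq:wr}, with any reordering at each stage, starting from $(g_l)_l$ or from $(T^{-(i+j)m}g_l)_l$.

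Suppose there is a flexible solution, so that $t>\tau$. For each tuple arising in this iteration and each place $v$,
$$|\mathcal W(h_0,\dots,h_k)|_v\le\max_l|h_l|_v^{k+1}\,\rho_v^{-k(k+1)/2}.$$
This is trivial if every $h_l$ vanishes. Otherwise it follows by induction on $k$: order the tuple so that $|h_0|_v$ is largest, and apply (P3) to the quotients $h_l/h_0$.

We next show that $w_d\ne0$ and $\mathcal W(g_0,\dots,g_{p-1})\ne0$.

\emph{Case I: $\rho_v=1$ for some $v\mid F$.} By~\eqref{eq:fixed}, $w_j\equiv f^{(j)}(x)\pmod v$ for all $j<p$.

\emph{Case II: $\rho_v<1$ for every $v\mid F$.} Then $t\le m-\sum_{v\mid F}\deg v$. Since $t>m-r^*$, we must have $r^*=r/d$. Also $t>\theta m\ge m/d$. Lemma~\ref{lem:vanish}(b) and (P1) give $w_d\ne0$, and $w_j=0$ for $d<j<p$.

In both cases there is a polynomial $P$ of degree exactly $d$, over $R/vR$ or over $K$ respectively, such that $w_j=P^{(j)}(x)$ in that field for all $j<p$. The polynomials $X^iP^j$ have degrees $0,1,\dots,p-1$, so their Wronskian is a nonzero constant. This proves both claims.

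Lemma~\ref{lem:vanish}(a) now gives $t\le dm/(2d-1)$. Apply the product formula to the Wronskian, using the first tuple at primes and the second at $\infty$. Since $i+j=l/d+(1-1/d)i$, we find
$$\frac{p(p-1)}2\,t\le m\sum_{l<p}(i+j)\le m\left(\frac{p(p-1)}{2d}+\frac{p(d-1)^2}{2d}\right).$$
Hence $t\le\theta m$, a contradiction. For the last assertion of the theorem, note that $r^*=r$ when $F$ is squarefree, and that $(d-1)^2/(d(p-1))\le d/p$.\qed

\subsection{Proof of Theorem~\ref{thm:any}}
Fix $\epsilon>0$ and put $m_1=\min\{m,\lfloor(r-m)/d-\epsilon m\rfloor\}$. We show that
$$C\le q^{m-m_1+m/d+o(m)},$$
which proves the theorem. This is trivial if $m_1<0$, since $C\le q^m$. Otherwise, divide the range of $x$ into $q^{m-m_1}$ translates of $\cI_{m_1}$. It suffices to bound the number of solutions in $\cI_{m_1}\times\cI_m$ by $q^{m/d+o(m)}$.

Let $G\in K[X,Y]$. For a prime $v$, let $\|G\|_v$ be the largest $v$-adic absolute value of a coefficient of $G$, written as a polynomial in $X$ and $Z=(Y-f(X))/F$. Define $\|G\|_\infty$ in the same way from the coefficients of $G(T^{m_1}X,T^mY)$. By Gauss's lemma, $\mathcal H(G)=\prod_v\|G\|_v$ is multiplicative. Every solution has $|G(x,y)|_v\le\|G\|_v$ for all $v$. So if $\mathcal H(G)<1$, then $G$ vanishes at every solution.

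Let $D$ be a large fixed integer. The polynomials $X^iZ^j$ with $i+dj\le D$ generate a lattice, and are triangular with respect to the monomials $X^iY^j$ in the same range. Summing over this range, we have $\sum i=d\sum j+O(D^2)$ and $\sum j\gg D^3$. Therefore
$$\sum(jr-im_1-jm)\ge d\epsilon m\sum j-O(D^2m)>0.$$
By Lemma~\ref{lem:lattice}, the lattice contains some $G\ne0$ with $\|G\|_\infty<1$. Thus $\mathcal H(G)<1$, and some irreducible factor $G_0$ of $G$ has $\mathcal H(G_0)<1$. Scale $G_0$ to be primitive in $R[X,Y]$.

Suppose that $\deg G_0<d$. Modulo a prime $v\mid F$, the polynomials $X^if^j$ with $i<d$ have distinct degrees, so $\|G_0\|_v=1$. At the other primes the change of variables from $Y$ to $Z$ is invertible, so again $\|G_0\|_v=1$. As $\|G_0\|_\infty\ge1$, this contradicts $\mathcal H(G_0)<1$. Hence $d\le\deg G_0\le D$. All solutions lie on $G_0=0$, and Lemma~\ref{lem:BP} completes the proof.\qed

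\subsection{Proof of Theorem~\ref{thm:example}}
Let $\gamma$ generate $\F_q^*$. Take $\ell=2$ if $q\equiv1\pmod4$, and otherwise let $\ell$ be an odd prime factor of $q-1$. Then $F=T^r-\gamma$ is irreducible whenever $r$ is a power of $\ell$, by~\cite[Theorem~3.75]{LN}.

Put $b=(p+1)/d\ge2$. Let $I$ be the set of integers $i$ with $0\le i<m/b$ for which the least nonnegative residue of $pi$ modulo $r$ is less than $m(1-1/b)$. Let $z$ be any $\F_q$-linear combination of the $T^i$ with $i\in I$. The remainder $z^*$ of $z^p$ modulo $F$ has degree less than $m(1-1/b)$. So $x=z^b$ and $y=zz^*$ both lie in $\cI_m$, and
$$x^d=z\cdot z^p\equiv y\pmod F.$$
Each $x$ arises from at most $b$ values of $z$, so $C\ge q^{|I|}/b$.

For $0\le j\le(d-1)/2$ we have $jr+m(1-1/b)\le pm/b+O(1)$. Hence $I$ contains all but $O(1)$ of the integers $i$ with $jr\le pi<jr+m(1-1/b)$. There are $\lceil d/2\rceil$ such ranges, each containing at least $m/(2p)-1$ integers. Therefore $|I|\ge dm/(4p)-O(1)$.\qed

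\begin{thebibliography}{99}

\bibitem{BBCL} N. Bag, S. Baier, S. Chakraborty and S. B. Lynch, \emph{The large sieve with polynomial moduli over $\F_q[t]$: a criterion for Zhao's conjecture}, arXiv:2612.04734.

\bibitem{BK} C. Bagshaw and B. Kerr, \emph{Lattices in function fields and applications}, arXiv:2304.05009.

\bibitem{BP} E. Bombieri and J. Pila, \emph{The number of integral points on arcs and ovals}, Duke Math. J. \textbf{59} (1989), 337--357.

\bibitem{BCPZZ} J. Brakensiek, Y. Chen, A. Putterman, Z. Zhang and K. Z. Zheng, \emph{Algorithmic list decoding of Reed--Solomon codes up to capacity}, arXiv:2609.08005.

\bibitem{CGOS} J. Cilleruelo, M. Z. Garaev, A. Ostafe and I. E. Shparlinski, \emph{On the concentration of points of polynomial maps and applications}, Math. Z. \textbf{272} (2012), 825--837.

\bibitem{CS} J. Cilleruelo and I. E. Shparlinski, \emph{Concentration of points on curves in finite fields}, Monatsh. Math. \textbf{171} (2013), 315--327.

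\bibitem{CH} H. Cohn and N. Heninger, \emph{Ideal forms of Coppersmith's theorem and Guruswami--Sudan list decoding}, arXiv:1008.1284.

\bibitem{Cop} D. Coppersmith, \emph{Small solutions to polynomial equations, and low exponent RSA vulnerabilities}, J. Cryptology \textbf{10} (1997), 233--260.

\bibitem{Dem} J.-P. Demailly, \emph{Algebraic criteria for Kobayashi hyperbolic projective varieties and jet differentials}, Proc. Sympos. Pure Math. \textbf{62}, Part 2, Amer. Math. Soc., 1997, 285--360.

\bibitem{DKSS} Z. Dvir, S. Kopparty, S. Saraf and M. Sudan, \emph{Extensions to the method of multiplicities, with applications to Kakeya sets and mergers}, SIAM J. Comput. \textbf{42} (2013), 2305--2328.

\bibitem{Jer} F. G. Jeronimo, \emph{Algorithmic list decoding at capacity and optimal proximity gaps for Reed--Solomon codes}, arXiv:2609.05870.

\bibitem{KM} B. Kerr and A. Mohammadi, \emph{Points on polynomial curves in small boxes modulo an integer}, J. Number Theory \textbf{223} (2021), 64--78.

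\bibitem{LN} R. Lidl and H. Niederreiter, \emph{Finite fields}, 2nd ed., Cambridge Univ. Press, 1997.

\bibitem{Mah} K. Mahler, \emph{An analogue to Minkowski's geometry of numbers in a field of series}, Ann. of Math. \textbf{42} (1941), 488--522.

\bibitem{Pas} H. Pasten, \emph{Arithmetic derivatives through geometry of numbers}, arXiv:2106.16165.

\bibitem{SS} W. Sawin and M. Shusterman, \emph{Short sums of trace functions over function fields and their applications}, arXiv:2512.24080.

\bibitem{Sed} A. Sedunova, \emph{On the Bombieri--Pila method over function fields}, Acta Arith. \textbf{181} (2017), 321--331.

\end{thebibliography}

\end{document}
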